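# The universal symmetries of hypercommutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Shadrin and Vallette proved that trivialisations of the trivial circle action act on hypercommutative algebras by Givental's formulas. We prove the converse, with no assumption on the shape of the formulas: every universal symmetry that depends on auxiliary linear operators, and is trivial when they vanish, is a Givental symmetry. This holds both strictly and up to homotopy. We also determine the symmetries that use no operators. Strictly, they are the scalar Givental symmetries and the reparametrisations of the loop variable. Up to homotopy and in degree zero, they form the Grothendieck–Teichmüller Lie algebra together with one central scaling.

## 1. Introduction

We work over a field $K$ of characteristic zero. Degrees are homological, $H^i=H_{-i}$, and $[1]$ lowers cohomological degree by one. The variable $z$ has degree $-2$. Power series are formed degreewise, so $K[[z]]=K[z]$. "Bimodule" means infinitesimal bimodule over an operad.

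### Universal symmetries

Let $P=H_\bullet(\overline{\mathcal M}_{0,\bullet+1})$ be the hypercommutative operad. It is generated by the fundamental classes $m_n\in P(n)$, and we put $m=m_2$. Let $p\colon P_\infty\to P$ be its Koszul resolution.

Let $B=K\oplus\mathfrak m$ be an augmented dg associative algebra, viewed as an operad in arity one. For an operad $O$, let $O\vee B$ be the coproduct and let $I(O)=\ker(O\vee B\to O)$. Put $I=I(P)$ and $I_\infty=I(P_\infty)$.

An element of $P\vee B$ is a formula composed of hypercommutative operations and operators from $B$. So a derivation $P\to P\vee B$ is a universal formula that infinitesimally deforms every hypercommutative algebra equipped with such operators. Replacing $P$ by $P_\infty$ gives the same notion for homotopy algebras. Extending derivations by zero on $B$, we obtain the dg Lie algebra of **universal symmetries**
$$\operatorname{Der}(O,O\vee B)=\operatorname{Der}(O,I(O))\rtimes\operatorname{Der}(O).$$

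For $b\in B$ and $k\ge0$, Givental's formula [KMS, DSV] defines such a derivation. On $x\in P(n)$, $n\geq 2$, it is
$$\Gamma(bz^k)x=(-1)^{k+1}b\circ(\psi_0^kx)+\sum_{i=1}^n(\psi_i^kx)\circ_ib+\sum_S\sum_{i+j=k-1}(-1)^{i+1}\iota_b\big((\psi')^j(\psi'')^i\rho_S^!x\big).\tag{1}$$
Here $S\subset\{1,\dots,n\}$ with $2\le|S|<n$, and $\rho_S^!$ is the Gysin map to the corresponding boundary divisor. The classes $\psi'$ and $\psi''$ sit at the node, on the root component and on the other component respectively. Finally, $\iota_b(x'\otimes x'')=x'\circ b\circ x''$.

### Previous results

Let $T=K\langle\phi_1,\phi_2,\dots\rangle$ with $|\phi_i|=2i$, and let $\Phi=1+\sum\phi_iz^i$. A $T$-module is a trivialisation of the trivial circle action. Dotsenko, Shadrin and Vallette [DSV] use gauge symmetries of homotopy BV-algebras to construct a morphism
$$\widetilde G\colon P_\infty\to P_\infty\vee T$$
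lifting the identity. Their main theorem says that on strict algebras, pullback along $\widetilde G$ is the Givental action of $\Phi$. The other relevant results are these.

- Khoroshkin, Markarian and Shadrin [KMS] identified the Givental action with the change of trivialisation in $BV/\Delta$. Deligne–Mumford spaces were described by trivialising circle actions in [DC], and in higher genus in [OV, De, Tu].
- Dotsenko, Shadrin, Vaintrob and Vallette [DSVV] constructed a graph complex decorated by tautological classes, acting on homotopy CohFTs in all genera. Its homology is the Givental Lie algebra. This is a completeness theorem among formulas of a prescribed shape. The Grothendieck–Teichmüller group appears there only for *quantum* CohFTs.
- Dotsenko, Hoefel, Shadrin and Solomadin [DHSS] extended the Givental action on morphisms $P\to O$ from $O(1)[[z]]$ to $\operatorname{Der}(O)[[z]]$. For $O=P$, this constructs derivations of $P$ from its gradings.
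- Willwacher [W] and Brun [Br] computed the homotopy derivations of the Gerstenhaber and BV operads in terms of graph complexes. Boavida de Brito, Horel and Robertson [BHR] showed that the profinite Grothendieck–Teichmüller group acts non-trivially on the profinite completion of $\overline{\mathcal M}_{0,\bullet+1}$.

To my knowledge, the universal symmetries had not been classified, even for strict algebras.

### New results

**Theorem A.** *Let $B$ be any augmented dg algebra.*

1. *The map $\Gamma\colon\mathfrak m[[z]]\to\operatorname{Der}(P,I)$ is an isomorphism of dg Lie algebras.*
2. *The map $\operatorname{Der}(P,I)\to\operatorname{Der}(P_\infty,I)$ is a quasi-isomorphism. The dg Lie algebra $\operatorname{Der}(P_\infty,I_\infty)$ is naturally quasi-isomorphic to $\mathfrak m[[z]]$.*

Let $\operatorname{Sym}_B(O)$ be the monoid of dg endomorphisms of $O\vee B$ that fix $B$ and are the identity modulo $I(O)$. Call two of them *homotopic* if they differ by the exponential of a boundary in $\operatorname{Der}(O,I(O))$.

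**Corollary B.** *Suppose that $\mathfrak m$ is nilpotent or positively graded.*

1. *The map $R\mapsto\exp\Gamma(\log R)$ is a group isomorphism $1+Z_0(\mathfrak m[[z]])\to\operatorname{Sym}_B(P)$.*
2. *The homotopy classes in $\operatorname{Sym}_B(P_\infty)$ form the group $\exp H_0(\mathfrak m[[z]])$.*
3. *If $\mathfrak m$ is positively graded, every element of $\operatorname{Sym}_B(P_\infty)$ is homotopic to $(\mathrm{id}\vee u)\circ\widetilde G$ for a dg algebra map $u\colon T\to B$, unique up to homotopy.*

So the map from trivialisations to universal symmetries, which [DSV] constructs and identifies, is an equivalence.

For the last theorem, let $\mathfrak D(BV)$ be the deformation complex of the BV operad, recalled in §2. Let $\mathfrak{grt}=\mathfrak{grt}_1\rtimes K$ be the graded Grothendieck–Teichmüller Lie algebra.

**Theorem C.**

1. *There is an exact sequence of graded vector spaces*
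$$0\to K[z]\to H(\operatorname{Der}P_\infty)\to H(\mathfrak D(BV)[1])\to0.$$
2. *The Lie algebra of all strict universal symmetries is*
$$\operatorname{Der}(P,P\vee B)\cong B[[z]]\rtimes zK[z]\partial_z .$$
3. *We have $H^{<0}(\operatorname{Der}P_\infty)=0$, and $H^0(\operatorname{Der}P_\infty)\cong K\times\mathfrak{grt}$ as Lie algebras.*

Together, Theorems A and C give
$$H^0\operatorname{Der}(P_\infty,P_\infty\vee B)\cong H_0(\mathfrak m[[z]])\rtimes(K\times\mathfrak{grt}).$$
In C(2), the new assertions are completeness and the Lie structure; constructions of additional derivations are already in [DHSS]. As in [DSV], we work in genus zero and without units, and our formulas contain no traces.

## 2. Deformation complexes

We use Koszul duality as in [LV] and the homotopy invariance of derivation complexes [Hi]. That is, for cofibrant $O$, the complex $\operatorname{Der}(O,M)$ is invariant under quasi-isomorphisms in either variable, and the Lie algebra $H(\operatorname{Der}O)$ does not depend on the cofibrant model. We also use the fact that a map of complexes with complete descending filtrations, indexed by $\mathbb N$, is a quasi-isomorphism if its associated graded map is one.

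Write $m$, $\beta$ and $\Delta$ for the product, the symmetric degree one bracket and the BV operator. Thus $Com\subset Ger\subset BV$ and $Com\subset P$.

Let $G$ be the linear dual of the Koszul dual cooperad of $Ger$. It is a regraded copy of $Ger$, with a product $\pi$ of degree $-2$, dual to $\beta$, and a bracket $\lambda$ of degree $-1$, dual to $m$. It is spanned by products of Lie words. Let $\nabla$ be the derivation of $G$ with $\nabla\pi=\lambda$ and $\nabla\lambda=0$. Put $\pi_n=x_1\cdots x_n$ and $\lambda_n=\nabla\pi_n$.

We rely on four published results.

**(F1)** [G1, G2]. For $n\ge2$, the kernel and image of $\nabla$ on $G(n)$ coincide. Call this space $W(n)$; these spaces form the regraded gravity operad. The operad $P$ is Koszul, and $W$ is dual to its reduced Koszul dual cooperad, with $\lambda_n$ dual to $m_n$.

**(F2)** [GTV]. The operad $BV$ has a cofibrant Koszul resolution $BV_\infty$, the cobar construction of the cooperad dual to $(G[z],\pm z\nabla)$. Subsets of its generators generate the dg suboperads $Ger_\infty$ and $BV_\infty(1)=K\langle\Delta_1,\Delta_2,\dots\rangle$. We normalise signs so that $\Delta(z)=\sum\Delta_iz^i$ satisfies $d\Delta(z)=-\Delta(z)^2$ and maps to $z\Delta$.

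**(F3)** [KMS]. Let $Q=BV\vee T$, with $d\Phi=z\Phi\Delta$. There is a quasi-isomorphism $\theta\colon P\to Q$, and each $\theta(m_n)$ is composed of $m$ and the $\phi_i$.

**(F4)** [W, Theorems 1.1–1.3]. The Lie algebra $H^0(\operatorname{Der}Ger_\infty)$, modulo the central derivation that multiplies arity $n$ by $n-1$, is $\mathfrak{grt}$. The space $H^{<0}(\operatorname{Der}Ger_\infty)$ is one-dimensional and lies in degree $-1$.

For a $Com$-bimodule $M$, put
$$C(G,M)=\prod_{n\ge1}\big(G(n)\otimes M(n)\big)^{S_n},\qquad\partial_m=[\lambda\otimes m,-].$$
Define the subcomplexes $C(W,M)\subset C(G_{\ge2},M)$ similarly. After identifying invariants with coinvariants,
$$\partial_m(g\otimes f)=\pm\lambda(x_0,g)\otimes m(x_0,f)\pm\tfrac12\sum_i(g\circ_i\lambda)\otimes(f\circ_im).\tag{2}$$
We call the two operations on $f$ *multiplication by a new variable* and *doubling of an input*. The differential $\partial_m$ raises arity by one and preserves the number of Lie words.

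Let $M$ be a $P$-bimodule with zero differential. By (F1), $\operatorname{Der}(P_\infty,M)$ is $C(W,M)[1]$, with differential $\partial_m$ plus terms that raise arity by at least two. This differential raises the number of $\lambda$'s by one. Elements of $W$ have at least one $\lambda$, and those with exactly one are the multiples of $\lambda_n$. Hence:

> (∗) The strict derivations $\operatorname{Der}(P,M)$ are the cocycles with exactly one $\lambda$. No non-zero strict derivation is a coboundary.

For a dg $BV$-bimodule $M$, let $\partial_\beta=[\pi\otimes\beta,-]$ and define
$$\mathfrak G(M)=\big(C(G,M),\ d_M+\partial_m+\partial_\beta\big),$$
$$\mathfrak D(M)=\big(C(G,M)[[z]],\ d_M+\partial_m+\partial_\beta\pm z\nabla\pm z[\Delta,-]\big).$$
The first definition needs only a $Ger$-bimodule. These are the twisted convolution complexes of the two Koszul resolutions, with the counit included. Their parts of arity at least two satisfy
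$$\mathfrak G_{\ge2}(M)[1]=\operatorname{Der}(Ger_\infty,M),$$
$$\mathfrak D_{\ge2}(M)[1]=\{D\in\operatorname{Der}(BV_\infty,M):D|_{BV_\infty(1)}=0\}.$$

The *word filtration* of these complexes is by the number of Lie words plus twice the exponent of $z$. It is complete, and its associated graded differential is $d_M+\partial_m$. Treating the Harrison differential $\partial_m$ first is a method taken from [W].

## 3. A vanishing lemma and periodicity

**Lemma 1.** *Let $O$ be $P$ or $BV$, and let $B$ have zero differential. Then $C(G,I(O))$ is acyclic.*

*Proof. Step 1: splitting off a copy of $O$.* The operad $O\vee B$ is spanned by trees whose vertices are labelled by $\mathfrak m$ or by the augmentation ideal of $O$, with no two adjacent vertices of the same type. The ideal $I(O)$ is spanned by the trees with at least one $\mathfrak m$-vertex.

Call an $\mathfrak m$-vertex *maximal* if no other $\mathfrak m$-vertex lies above it, towards the leaves. Above a maximal vertex sits an arbitrary element of $O(S)$, possibly the identity, for a non-empty set $S$ of leaves. Removing these elements gives
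$$I(O)=\bigoplus_{q\ge1}\big(N_q\otimes O^{\otimes q}\big)_{S_q}.$$
Here $\otimes$ is the tensor product of species, and $N_q$ is spanned by the remaining trees with their $q$ maximal vertices numbered. Multiplication by a new variable acts on $N_q$. Doubling an input acts on the factor containing that input.

Since $K$ has characteristic zero, $I(O)$ is a direct summand of a $Com$-bimodule of the form
$$M(X)=\bigoplus_{\varnothing\ne S\subset X}N(X\setminus S)\otimes O(S).$$
It suffices to treat this $M$. Call the inputs in $S$ *black* and the others *white*. There is always a black input, doubling preserves colour, and a new variable is white.

*Step 2: passing to Hochschild complexes.* By the Poincaré–Birkhoff–Witt symmetrisation, a free Lie superalgebra is a direct summand of the reduced tensor algebra. This splitting commutes with substitution of Lie words and with the adjoint action. A graded symmetric power is a direct summand of a tensor power.

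So by (2), the part of $C(G,M)$ with $\ell$ Lie words is, up to a shift, a direct summand of the total complex of the following $\ell$-fold complex. In multidegree $(n_1,\dots,n_\ell)$, with all $n_a\ge1$, it is $M(n_1+\dots+n_\ell)$, the inputs being arranged in $\ell$ ordered words. Its $a$-th differential is the Hochschild differential
$$\delta_a=\sum_{i=0}^{n_a+1}(-1)^id^i .$$
The outer cofaces multiply by a new variable, placed at the beginning or the end of word $a$. The inner coface $d^i$ doubles the $i$-th letter of that word.

*Step 3: a contraction.* The index $a$ of the first word containing a black letter is preserved by all the differentials. Fix it. Each arity involves finitely many multidegrees, so it suffices to prove that $\delta_a$ is acyclic.

Consider the first maximal run of consecutive black letters in word $a$. Filter by the number of letters outside this run; the filtration is finite in each arity. On a run of length $r\ge1$, the associated graded differential is, up to a constant sign,
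$$\delta=\sum_{i=1}^r(-1)^{i-1}d^i,$$
where $d^i$ now doubles the $i$-th letter of the run.

For $x\in S$ and $|S|\ge2$ there is a map $\varepsilon_x\colon O(S)\to O(S\setminus x)$. For $BV$, it substitutes a unit with $\Delta(1)=0$. For $P$, it is the push-forward along the map forgetting $x$, with $\varepsilon_xm=\mathrm{id}$. In both cases $\varepsilon_x$ commutes with doubling any other input, and forgetting one half of a doubled input undoes the doubling.

Let $h$ forget the first letter of the run if $r\ge2$, and put $h=0$ if $r=1$. Then $hd^1=\mathrm{id}$ and $hd^i=d^{i-1}h$ for $2\le i\le r$. Therefore $h\delta+\delta h=\mathrm{id}$. ∎

**Lemma 2.** *Suppose that $C(G,M)$ is acyclic. For every $n\ge2$, the cohomology of $C(W,M)$ in arity $n$ is a shifted copy of $M(1)$, and it lies in the part with exactly one $\lambda$.*

*Proof.* Write $\mathcal H^n(W)$ and $\mathcal H^n(G_{\ge2})$ for the cohomology in arity $n$. By hypothesis, $\mathcal H^n(G_{\ge2})=0$ for $n\ge3$, and
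$$\mathcal H^2(G_{\ge2})=\partial_mM(1)\cong M(1).$$
These cocycles lie in $\lambda\otimes M(2)$, so $\mathcal H^2(W)\to\mathcal H^2(G_{\ge2})$ is an isomorphism.

Since $\nabla$ is a derivation killing $\lambda$, it anticommutes with $\partial_m$. By (F1) we have an exact sequence
$$0\to C(W,M)\to C(G_{\ge2},M)\xrightarrow{\ \nabla\ }C(W,M)\to0 .$$
Its long exact sequence shows that the connecting map $\mathcal H^n(W)\to\mathcal H^{n+1}(W)$ is an isomorphism for every $n\ge2$. This map lifts along $\nabla$ and then applies $\partial_m$, so it preserves the number of $\lambda$'s. ∎

## 4. Proofs of Theorem A and Corollary B

### Proof of Theorem A

Suppose first that $\mathfrak m$ has zero differential. Split the $P$-bimodule $I$ as $\bigoplus_{q\ge1}I_q$, according to the number of $\mathfrak m$-vertices. The sum is finite in each arity.

We have $I_q(1)=0$ for $q\ge2$. Also $I_1=J\otimes\mathfrak m$, where $J$ does not depend on $\mathfrak m$ and $J(1)=K$. By Lemmas 1 and 2, the cohomology of $C(W,I)$ in arity $n$ is $L_n\otimes\mathfrak m$ for a line $L_n\subset\lambda_n\otimes J(n)$.

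For dimension reasons, $\Gamma(bz^k)m_n=0$ when $n<k+2$. Since $\int_{\overline{\mathcal M}_{0,k+3}}\psi_0^k=1$, the element $\Gamma(bz^k)m_{k+2}$ contains the term $\pm b\circ[\mathrm{pt}]$. Two things follow. The map $\Gamma$ is injective, and the lowest-arity components of the cocycles $\Gamma(bz^{n-2})$, for $b\in\mathfrak m$, fill $L_n\otimes\mathfrak m$.

Let $f\in\operatorname{Der}(P_\infty,I)$ be a cocycle whose lowest component has arity $n$. That component is $\partial_m$-closed. So we can remove it by subtracting some $\Gamma(bz^{n-2})$ and the coboundary of an element of arity $n-1$. Iterating gives
$$f=\Gamma(r)+\partial g,$$
where both series converge arity by arity. By (∗), $\Gamma$ is a bijection onto $\operatorname{Der}(P,I)$ and a quasi-isomorphism to $\operatorname{Der}(P_\infty,I)$.

Now let $\mathfrak m$ have a differential. The map $\Gamma$ is a chain map, and its bijectivity does not involve the differential. The $P$-bimodule $I$ and the map $\Gamma$ depend functorially on the underlying complex of $\mathfrak m$ alone, and $\mathfrak m\mapsto I$ preserves quasi-isomorphisms. Choosing a quasi-isomorphism of complexes $H(\mathfrak m)\to\mathfrak m$ therefore reduces the quasi-isomorphism statement to the previous case.

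Next we check that
$$[\Gamma(az^k),\Gamma(bz^l)]=\Gamma([a,b]z^{k+l}).\tag{3}$$
For $a,b\in\mathfrak m$, the left side equals $\Gamma(c)$ for some $c=\sum c_jz^j$. Evaluate it on $m_n$, and keep the trees whose only $\mathfrak m$-vertex is at the first input. This gives
$$(\psi_1^{k+l}m_n)\circ_1[a,b]=\sum_j(\psi_1^jm_n)\circ_1c_j .$$
Letting $n$ grow proves (3). Formula (1) is natural for all unital algebra maps, so specialising from a free algebra extends (3) to all $a,b\in B$.

Finally, consider the dg Lie algebra
$$\mathfrak l=\{(D,D')\in\operatorname{Der}(P_\infty,I_\infty)\times\operatorname{Der}(P,I):\ pD=D'p\}.$$
It is the fibre product over $\operatorname{Der}(P_\infty,I)$ of a surjective quasi-isomorphism and a quasi-isomorphism. So both of its projections are quasi-isomorphisms of dg Lie algebras. ∎

### Proof of Corollary B

Let $O$ be $P$ or $P_\infty$. Filter $O\vee B$ by the total $\mathfrak m$-adic order of the labels. A tree with $n$ leaves has at most $2n-1$ vertices labelled by $\mathfrak m$, so the filtration is finite in each arity and degree.

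Elements of $\operatorname{Der}(O,I(O))$ raise this filtration, and so does $F-\mathrm{id}$ for $F\in\operatorname{Sym}_B(O)$. Thus $\exp$ and $\log$ identify $\operatorname{Sym}_B(O)$ with $Z_0\operatorname{Der}(O,I(O))$, equipped with the Campbell–Hausdorff product. The quotient by the exponentials of boundaries is $H_0$ with the same product. Statements 1 and 2 now follow from Theorem A and the two projections of $\mathfrak l$.

If $\mathfrak m$ is positively graded, the elements of $1+Z_0(\mathfrak m[[z]])$ are exactly the series $u(\Phi)$ for dg algebra maps $u\colon T\to B$. Such maps are classified up to homotopy by the homology classes of the $u(\phi_i)$, hence by $\exp H_0(\mathfrak m[[z]])$.

Apply the main theorem of [DSV] to the free $(P\vee T)$-algebra on infinitely many generators. It gives $p\widetilde G=\exp\Gamma(\log\Phi)\,p$. Therefore the class of $(\mathrm{id}\vee u)\circ\widetilde G$ corresponds under $\mathfrak l$ to the class of $u(\Phi)$, which proves statement 3. The opposite convention for the action replaces $\Phi$ by $\Phi^{-1}$ and does not affect the conclusion. ∎

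## 5. Reduction to the BV operad

Give $m_n$ weight $n-2$, give $\beta$ and $\Delta$ weight $1$, and give $\phi_i$ weight $i$. The Koszul resolutions inherit weights, and $\theta$ preserves weight by (F3).

Let $U=BV_\infty\vee T$, with $d\Phi=\Phi\Delta(z)$. It is cofibrant. The map $U\to Q$ is surjective. It is a quasi-isomorphism, as one sees by filtering each weight component by the total weight of the $\phi_i$. So $U$ is a cofibrant model of $P$, and $\theta p$ lifts to a weight-preserving quasi-isomorphism $P_\infty\to U$.

**Lemma 3.** *There are weight-preserving quasi-isomorphisms*
$$\mathfrak D_{\ge2}(Q)[1]\to\operatorname{Der}(U,Q)\to\operatorname{Der}(P_\infty,Q)\leftarrow\operatorname{Der}(P_\infty,P).$$

*Proof.* Only the first map needs an argument. It is the inclusion of the kernel of the surjective restriction
$$\operatorname{Der}(U,Q)\to\operatorname{Der}(U(1),Q(1)).$$
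Since $d\phi_i$ equals $\Delta_i$ plus decomposable terms, the algebra $U(1)$ is free on the elements $\phi_i$ and $d\phi_i$. So the target of the restriction is acyclic. ∎

**Lemma 4.** *The maps $\mathfrak G(BV)\to\mathfrak G(Q)$ and $\mathfrak D(BV)\to\mathfrak D(Q)$ are quasi-isomorphisms.*

*Proof.* By the word filtration, it suffices to show that $C(G,Q/BV)$ is acyclic for $d+\partial_m$. The weight $w$ part of $Q/BV$ lies in degrees between $w$ and $2w$. Hence this complex is the product of its weight components, and each has a finite filtration by the degree in $Q/BV$.

The associated graded differential is $\partial_m$. As a graded bimodule, $Q/BV$ is $I(BV)$ for $B=T$, and its parts of fixed degree and weight are direct summands as $Com$-bimodules. Lemma 1 therefore applies. ∎

The complexes in Lemmas 3 and 4 are products of their weight components. Say that an element has *level* $i+2w$ if it raises weight by $w$ and has cohomological degree $i$ before the shift $[1]$. Concretely, each $\lambda$, $\beta$ or $\Delta$ contributes $1$ to the level, while $\pi$, $z$, $\phi_i$ and $m_n$ contribute $0$. The differentials raise the level by one. By (∗), $\operatorname{Der}(P)$ is the level one cohomology of $\operatorname{Der}(P_\infty,P)$.

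The weight grading is a derivation of $BV$. It defines a level one cocycle
$$E=\pm\pi\otimes\beta\pm z\Delta\in\mathfrak D(BV).$$

**Lemma 5.** *The cohomology of $\mathfrak D(BV)$ vanishes in level zero. In level one, it has the basis $z^jE$, $j\ge0$.*

*Proof.* We first compute the $\partial_m$-cohomology of $C(G,BV)$ in these levels. For symmetric $f$, the coefficient of $\lambda(x_1,x_2)x_3\cdots x_{n+1}$ in $\partial_m(\pi_n\otimes f)$ is, up to sign,
$$f(a_1a_2,a_3,\dots)-a_1f(a_2,a_3,\dots)-a_2f(a_1,a_3,\dots).\tag{4}$$

Level zero is spanned by the elements $\pi_n\otimes a_1\cdots a_n$. By (4), $\partial_m$ sends these to $\pm\lambda_{n+1}\otimes a_1\cdots a_{n+1}$. So it maps level zero bijectively onto the part of level one that contains a $\lambda$.

The rest of level one is spanned by the elements $\pi_n\otimes f$ with
$$f=c\sum_{i<j}\beta(a_i,a_j)\prod_{k\ne i,j}a_k+c'\sum_i\Delta(a_i)\prod_{k\ne i}a_k .$$
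Suppose that (4) vanishes. If $n=1$, then $c'=0$ because $\Delta$ is not a derivation. If $n\ge2$, substituting $a_1=a_2=1$ gives $f(1,\dots)=0$. This forces $c'=0$, and also $c=0$ when $n\ge3$. So the $\partial_m$-cohomology in levels at most one is spanned by $\pi\otimes\beta$.

The elements $z^j\pi\otimes\beta$ are, up to sign, the leading terms of the cocycles $z^jE$ for the word filtration. Since that filtration is complete, the lemma follows. ∎

### Proof of Theorem C(1)

Consider the exact sequence
$$0\to\mathfrak D_{\ge2}(Q)\to\mathfrak D(Q)\to Q(1)[[z]]\to0 .$$
By (F3), $H(Q(1))=K$. The $z$-adic filtration then shows that the last complex has cohomology $K[z]$, which lies in level zero. By Lemmas 4 and 5, the middle complex has cohomology $H(\mathfrak D(BV))$, which vanishes in level zero.

So the long exact sequence breaks into short exact sequences. Lemma 3 and the quasi-isomorphism $\operatorname{Der}(P_\infty)\to\operatorname{Der}(P_\infty,P)$ give the statement. ∎

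Taking level one, we also obtain
$$\dim\operatorname{Der}(P)_{-2j}=2\quad\text{for all }j\ge0,\tag{5}$$
and $\operatorname{Der}(P)$ vanishes in all other degrees.

## 6. Strict symmetries: proof of Theorem C(2)

Let $D\in\operatorname{Der}(P)$ have degree $-2j$. The derivation $[D,\Gamma(bz^k)]$ takes values in $I_1=J\otimes\mathfrak m$ and is linear in $b$. By Theorem A,
$$[D,\Gamma(bf(z))]=\Gamma(b\,\tau_D(f))\tag{6}$$
for a linear map $\tau_D\colon K[z]\to K[z]$ of degree $-2j$ that does not depend on $B$ or $b$. By specialisation, (6) holds for all $b\in B$.

Apply $[D,-]$ to (3) in a free algebra on $a$ and $b$. This shows that $\tau_D$ is a derivation, so $\tau_D\in Kz^{j+1}\partial_z$. We obtain a Lie algebra homomorphism
$$\tau\colon\operatorname{Der}(P)\to zK[z]\partial_z .$$

We compute its kernel. Suppose that $\tau_D=0$ and $D\ne0$, and let $n$ be minimal with $Dm_n\ne0$. In the identity $[D,\Gamma(bz)]m_n=0$, keep the trees with $b$ on an internal edge. Since $D$ vanishes in lower arities, this gives $\rho_S^!(Dm_n)=0$ for every $S$.

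The boundary divisors generate the ring $H^\bullet(\overline{\mathcal M}_{0,n+1})$ [Ke]. So $Dm_n$ pairs to zero with every class of positive degree. Hence $Dm_n\in H_0$ and $n=j+2$. It follows that $D\mapsto Dm_{j+2}\in K[\mathrm{pt}]$ is injective on the degree $-2j$ part of $\ker\tau$.

By (3), $\Gamma(z^j)$ lies in $\ker\tau$. For $n=j+2$, formula (1) gives
$$\Gamma(z^j)m_n=\sum_{s=1}^n(-1)^{s-1}\binom ns[\mathrm{pt}]=[\mathrm{pt}].$$
Thus $\ker\tau=\Gamma(K[z])$, and (5) shows that $\tau$ is surjective.

The derivations with image in the ideal $P_{>0}$ of positive-degree elements form a Lie subalgebra. In degree $-2j$, it is cut out by the single condition $Dm_{j+2}=0$. So it is a complement to $\ker\tau$, and $\tau$ identifies it with $zK[z]\partial_z$. Together with Theorem A, (3) and (6), this proves C(2). ∎

## 7. The Grothendieck–Teichmüller Lie algebra

We compare $U$ with its suboperad $Ger_\infty$. The comparison of $BV$ with $Ger$ is the subject of [Br]; we prove directly the part that we need.

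Adjoin a unit in arity zero to $G$, $Ger$ and $BV$. Write $C^+$ and $\mathfrak G^+$ for the complexes that include arity zero. The product
$$(g\otimes f)(g'\otimes f')=\pm gg'\otimes ff'$$
on $\mathfrak G^+(BV)$ is graded commutative of degree $-2$, and $\mathfrak G^+(Ger)$ is a subalgebra. The differential is a derivation of this product. This follows from (2), its analogue for $\partial_\beta$, and the Leibniz rules for $\lambda$ and $\beta$.

Let $\xi=\mathrm{id}\otimes\Delta$. Its differential $\omega$ is a non-zero multiple of $\lambda\otimes\beta$, so it is an even element of $\mathfrak G(Ger)$. After the shift $[1]$, the elements $1$, $\xi$, $\omega$ and $\xi\omega$ have cohomological degrees $-3$, $-2$, $-1$ and $0$.

**Lemma 6.** *The classes of $\omega$ and $\omega^2$ in $H(\mathfrak G(Ger))$ are non-zero.*

*Proof.* The differential raises arity by one. The arity one part is spanned by the identity, which has the same degree as $\omega$. So $\omega$ is not a coboundary.

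For $\omega^2$ we use the decomposition into connected parts from [W]. Let $g$ and $f$ be products of Lie words. Join two variables if they lie in a common Lie word of $g$ or of $f$, and call $g\otimes f$ *connected* if the resulting graph is connected.

Arity by arity, $\mathfrak G^+(Ger)$ is the free graded commutative algebra on the span of the connected elements. The differential preserves this span, since each of its terms attaches the additional variable by a $\lambda$ or a $\beta$. By the Künneth formula, the square of the non-zero even connected class $[\omega]$ is non-zero. ∎

**Lemma 7.** *Multiplication by $\xi$ is a quasi-isomorphism $\mathfrak G^+(Ger)\to\mathfrak G(BV/Ger)$, raising cohomological degree by one. The connecting map $H(\mathfrak G(BV/Ger))\to H(\mathfrak G(Ger))$ sends $[\xi g]$ to $[\omega g]$.*

*Proof.* We have $d(\xi g)=\omega g-\xi\,dg$. This shows that multiplication by $\xi$ is a chain map up to sign, and it proves the second assertion. By the word filtration, it suffices to prove the first assertion for $\partial_m$.

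Call a $Com$-bimodule $M$ *unital* if it is also defined in arity zero and has natural maps $\varepsilon_x\colon M(S)\to M(S\setminus x)$ obeying the rules for substituting a unit:

- $\varepsilon_x$ commutes with the doublings and multiplications that do not involve $x$;
- $\varepsilon_x$ undoes a doubling or multiplication that creates $x$.

The unital Gerstenhaber operad is an example.

For such an $M$, let $M'(S)=M(S)\otimes K^S$ consist of elements with one marked input. Doubling the marked input gives the sum of its two possible markings. The bimodule $M'$ is again unital, with $\varepsilon_x=0$ when $x$ is marked.

We claim that
$$c\colon C^+(G,M)\to C^+(G,M'),\qquad g\otimes f\mapsto gy\otimes m(f,y),$$
with $y$ a new marked variable, is a quasi-isomorphism.

The multilinear Lie words containing $y$ have the basis $\lambda(x_1,\lambda(x_2,\dots\lambda(x_r,y)))$. Filter the target of $c$ by the size of the set $S$ of variables outside this word, and filter the source by arity. These filtrations are finite in each arity. By (2), the associated graded cone of $c$ is obtained from
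$$M(S)\to M(S\sqcup\{y\})\to M(S\sqcup\{x_1,y\})\to M(S\sqcup\{x_1,x_2,y\})\to\cdots$$
by tensoring with $G(S)$ and taking coinvariants.

On the word $x_1\cdots x_ry$, the differential is $\pm\sum_{i=0}^{r+1}(-1)^id^i$. Here $d^0$ multiplies by a new first letter, and $d^i$ doubles the $i$-th letter for $i\geq 1$. The first arrow is $d^0$. Let $h$ apply $\varepsilon_y$ and then, if $r\geq 1$, rename $x_r$ as $y$. Then $hd^{r+1}=\mathrm{id}$ and $hd^i=d^ih$ for $i\le r$. So $h$, with alternating signs, is a contraction. This proves the claim.

Filter $BV=Ger\circ K[\Delta]$ by the number $q$ of inputs carrying a $\Delta$. Since $\Delta(ab)=\Delta(a)b+a\Delta(b)+\beta(a,b)$, the $q$-th graded piece is $Ger(S)\otimes\Lambda^q(K^S)$, up to a shift. This is the sign-isotypic summand of the $q$ times marked bimodule $Ger(S)\otimes(K^S)^{\otimes q}$, for the action of $S_q$ on the markings.

Apply the claim $q$ times. Every cohomology class with coefficients in that bimodule is represented by a sum of elements
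$$gy_1\cdots y_q\otimes fy_1\cdots y_q,$$
with the $j$-th marking at $y_j$. The group $S_q$ fixes these elements. So the graded pieces with $q\ge2$ are acyclic. For $q=1$, the map $c$ is multiplication by $\xi$, up to sign. ∎

### Proof of Theorem C(3)

Put
$$X=\mathfrak G_{\ge2}(Ger)[1],\qquad Y=\mathfrak G_{\ge2}(Q)[1],\qquad Z=\mathfrak D_{\ge2}(Q)[1].$$
These complexes compute $\operatorname{Der}(Ger_\infty)$, $\operatorname{Der}(Ger_\infty,U)$ and $\operatorname{Der}(U)$ respectively.

Passing from $X$ to $\mathfrak G(Ger)[1]$ only kills the class of the arity derivation. So (F4) and Lemma 6 give
$$H^{<0}(X)=H^{<0}(\mathfrak G(Ger)[1])=K\omega .$$

The complex $Q(1)/K$ is acyclic. By Lemma 4, we therefore have quasi-isomorphisms
$$Y/X\to\mathfrak G(Q/Ger)[1]\leftarrow\mathfrak G(BV/Ger)[1],$$
compatible with the connecting maps. By Lemma 7, $H^{\le0}(Y/X)$ has the basis $\xi$, in degree $-2$, and $\xi\omega$, in degree $0$. Their images in $H(\mathfrak G(Ger))$ under the connecting map are $\omega$ and $\omega^2$, which are non-zero by Lemma 6. The long exact sequence of $X\subset Y$ now gives
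$$H^{<0}(Y)=0,\qquad H^0(X)\xrightarrow{\ \sim\ }H^0(Y).$$

The $z$-adic filtration of $Z$ is complete, and its $j$-th quotient is $Y$ with cohomological degrees raised by $2j$. Hence $zZ$ has no cohomology in degrees at most $1$. So the restriction $Z\to Y$ is an isomorphism on $H^{\le0}$. It follows that $H^{<0}(\operatorname{Der}U)=0$ and that both maps
$$H^0(\operatorname{Der}U)\to H^0\operatorname{Der}(Ger_\infty,U)\leftarrow H^0(\operatorname{Der}Ger_\infty)$$
are bijective.

It remains to compare the brackets. Let $D$ be a degree zero cocycle in $\operatorname{Der}(Ger_\infty)$, and let $D'\in\operatorname{Der}(U)$ represent the corresponding class. Then $D'|_{Ger_\infty}-D=\partial h$ for some $h\in\operatorname{Der}(Ger_\infty,U)$. Extend $h$ by zero on the other generators of $U$, and replace $D'$ by $D'-\partial h$. Now $D'$ extends $D$.

The commutator of two such extensions extends the commutator. So the bijection is an isomorphism of Lie algebras:
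$$H^0(\operatorname{Der}P_\infty)\cong H^0(\operatorname{Der}U)\cong H^0(\operatorname{Der}Ger_\infty).$$
The action on the line $Km\subset H(Ger_\infty)(2)$ is a character of the last Lie algebra, equal to $1$ on the central arity derivation. That derivation therefore splits off as a direct factor, and (F4) gives $K\times\mathfrak{grt}$. ∎
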